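# Undecidability of μ-synthesis via descriptor embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether a linear plant with one constant uncertain parameter can be robustly stabilized by a linear time-invariant controller of unrestricted order. The parameter may be real or complex, and it enters only the state matrix, affinely. The result holds in discrete and continuous time, for rational matrices of fixed size. Even an infinite optimal stability margin cannot be distinguished from a margin of at most one, so the optimal value of μ-synthesis cannot be approximated. The proof embeds a Diophantine equation into the algebraic constraints of a descriptor system, which the uncertain parameter then enforces. The same embedding shows that optimal decentralized $\mathcal H_2$ and $\mathcal H_\infty$ costs are uncomputable.

**Index Terms:** Robust control, μ-synthesis, decentralized control, descriptor systems, undecidability

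## I. Introduction

Robust control asks for one controller that works for every plant in an uncertain family. For unstructured uncertainty, $\mathcal H_\infty$ theory computes the best achievable stability margin [1]. For structured uncertainty the problem is called *μ-synthesis* [2], [3]. It is usually approached by $D$–$K$ iteration, which need not find the optimum, and it has lacked a general solution since the 1980s [4]. Exact results cover special cases, including gain uncertainty [5], rank-one uncertainty [6], spectral Nevanlinna–Pick interpolation [7] and, recently, certain segments of coprime factors [8].

The known negative results leave room for an algorithm. Computing the structured singular value μ is NP-hard [9], [10], see also [11]. Static output-feedback stabilization was recently shown to be NP-hard [12]–[14] and $\exists\mathbb R$-complete [15]. These problems are nevertheless decidable by quantifier elimination [16], as is robust stabilization with any fixed controller order. For unrestricted order, the closest result is that of Blondel and Gevers [17]: simultaneous stabilizability of three plants is not described by any finite formula made of arithmetic operations and sign tests. This excludes a type of criterion, but not an algorithm. The recent undecidability theorems for stability [18]–[20] concern nonlinear dynamics. To the best of our knowledge, the decidability of μ-synthesis has remained open.

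We settle this question using the *descriptor embedding* of Alsalti, De Persis, Lopez and Müller [21]. They replace a vector of monomials $Z(x)$ by a free vector $\eta$ subject to $L(x)\eta=0$, where $L$ is affine and contains an invertible triangular block. This lets them control a nonlinear plant through a linear parameter-dependent one. We apply the embedding to transfer functions instead of states. Polynomial conditions on unknown transfer functions then become robust stability conditions for a linear plant.

This paper makes three contributions. First, we give a descriptor embedding that tolerates errors in its constraints even when the unknowns have no a priori bound, and we use it to encode Diophantine equations. Second, we prove that robust stabilization is undecidable for one real or complex parameter, and that the optimal margin cannot be approximated. Finally, we prove the corresponding statement for optimal decentralized control.

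Section II states the problem and the classical results we need. Section III develops the embedding, and Section IV proves the main theorem. Section V treats decentralized control, and Section VI discusses the scope of the results.

## II. Notation and preliminaries

The spectral radius is denoted by $\rho$ and the imaginary unit by $\mathrm i$. We write $\mathbb D=\{|z|\le 1\}$ and $\mathbb E=\{|z|<1/2\}$. A holomorphic function is called *real* if it takes real values at real points.

We consider plants

$$x^+=(A_0+\delta A_1)x+Bu,\qquad y=Cx, \tag{1}$$

where $x^+$ is the successor state in discrete time and the derivative in continuous time. The matrices are real and $\delta$ is an unknown constant. A *controller* is a real linear time-invariant (LTI) system of any finite order,

$$x_K^+=A_Kx_K+B_Ky,\qquad u=C_Kx_K+D_Ky.$$

A matrix is *stable* if it is Schur (discrete time) or Hurwitz (continuous time).

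**Definition 1.** A controller *stabilizes (1) at $\delta$* if

$$\mathcal A_\delta=\begin{bmatrix}A_0+\delta A_1+BD_KC&BC_K\\ B_KC&A_K\end{bmatrix}$$

is stable. For $\mathbb F\in\{\mathbb R,\mathbb C\}$, the *optimal margin* $r_{\mathbb F}$ is the supremum of all $r\geq 0$ for which one controller stabilizes (1) at every $\delta\in\mathbb F$ with $|\delta|\le r$. □

Let $s$ be the usual frequency variable. We write transfer functions in the variable $z=1/s$ in discrete time and $z=(s-1)/(s+1)$ in continuous time. In both cases, a proper stable transfer function is one with no poles in $\mathbb D$. The polynomial

$$\varphi(z)=z(1-z)$$

vanishes at $s=\infty$ in both cases.

Every real polynomial matrix of degree at most $b$ in $z$ has a realization with a stable state matrix. Indeed, pass the input through $b$ cascaded copies of the first-order system $zI$ and combine the resulting signals linearly. The order of this realization depends only on $b$ and the size of the matrix. Its entries are rational if the coefficients are.

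Given a factorization $A_1=B_1C_1$, the uncertainty is a feedback $w=\delta e$ from $e=C_1x$ to an input $B_1w$. Let $\mathcal T_K$ be the nominal closed-loop transfer matrix from $w$ to $e$. It is strictly proper, and

$$\det(sI-\mathcal A_\delta)=\det(sI-\mathcal A_0)\det(I-\delta\mathcal T_K).$$

Hence a controller that stabilizes (1) at $0$ stabilizes it at $\delta$ if and only if

$$\det(I-\delta\mathcal T_K(z))\ne0\quad\text{for all }z\in\mathbb D. \tag{2}$$

We use the following form of the Davis–Putnam–Robinson–Matiyasevich theorem. An integer polynomial is called *solvable* if it has a zero in positive integers.

**Theorem 1 ([22]).** There are integers $\nu,d\ge1$ and an algorithm that assigns to each Turing machine an integer polynomial $\Phi$, in $\nu$ variables and of degree at most $d$, which is solvable if and only if the machine halts. □

These $\nu$ and $d$ are fixed throughout. We also need two facts from function theory.

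**Lemma 1 (Carathéodory, see [23]).** If $\psi(z)=\sum_k\psi_kz^k$ is holomorphic with positive real part on $\mathbb E$, then $|\psi_k|\le2^{k+1}\operatorname{Re}\psi(0)$ for all $k\ge1$. □

**Lemma 2.** Let $T$ be a square matrix function, holomorphic in a neighborhood of $\mathbb D$.

(i) The maximum of $\rho(T(z))$ over $\mathbb D$ is attained on $|z|=1$.

(ii) If $\det(I-\delta\varphi(z)^2T(z))\ne0$ for all $z\in\mathbb D$ and $\delta\in[-1,1]$, then $\rho(T(z))\le9$ on $\mathbb E$. □

Part (i) is classical. Part (ii) combines the spectral Schwarz lemma (see [24]) with the slit-plane mapping used for gain margins in [5]. Proofs are given in the Appendix.

By (2) and Lemma 2(i),

$$1/r_{\mathbb C}=\inf_K\ \max_{|z|=1}\rho(\mathcal T_K(z)), \tag{3}$$

where $K$ ranges over the nominally stabilizing controllers. This is the μ-synthesis problem for one repeated complex scalar block.

## III. Descriptor embedding of Diophantine equations

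Robust stability is an open condition, so it can enforce equations only approximately. We therefore need an encoding that tolerates errors.

**Definition 2.** A finite family of polynomials $p_i(z,f)$ with rational coefficients, where $f$ is a vector of unknowns, *encodes $\Phi$ with tolerance $\gamma_0>0$* if the following hold.

(E1) If $\Phi$ is solvable, then for every $\gamma>0$ there is a real entire $f$ with $|p_i(z,f(z))|\le\gamma$ on $\mathbb D$ for all $i$.

(E2) If there is a real holomorphic $f$ on $\mathbb E$ with $|p_i(z,f(z))|\le\gamma_0$ on $\mathbb E$ for all $i$, then $\Phi$ is solvable. □

Our first encoding recovers an integer $k$ as the value of $(F^k-1)/(F-1)$ at $F=1$. Devices of this kind are standard for Diophantine problems in function rings [25], [26], and rounding approximate zeros to integer zeros goes back to [27]. The additional step here is an inequality that forces an unknown function to behave like an exponential near the origin.

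**Lemma 3.** From $\Phi$ one can compute a family that encodes it with tolerance $1/2$. The numbers of polynomials and unknowns, and a bound on the degrees, depend only on $\nu$ and $d$. □

*Proof.* Let $H$ be one plus the sum of the moduli of the coefficients of $\Phi$, and let $a=1/320$. Introduce unknowns $h_j,\sigma_j,\tau_j$ for $0\le j\le\nu$, and abbreviate

$$F_0=1+zh_0,\qquad F_j=1+zh_0h_j\quad(1\le j\le\nu).$$

The family contains the polynomials

$$\sigma_j,\qquad \sigma_jF_j,\qquad \sigma_jF_j\tau_j-1\qquad(0\le j\le\nu). \tag{4}$$

It also contains $q-\omega^2-(z-z_0)\tilde\omega$, with two new unknowns $\omega,\tilde\omega$, for each of the following pairs $(q,z_0)$:

$$\begin{aligned}
&\big(\sigma_j^2F_j^{1600}-2,\ a\big),&&0\le j\le\nu,\\
&\big(h_j-1,\ 0\big),&&1\le j\le\nu,\\
&\big(-2\Phi(h_1,\dots,h_\nu)^2,\ 0\big),\\
&\big(h_0-1-10^5Hd\,(1+h_1+\dots+h_\nu)^d,\ 0\big).
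\end{aligned} \tag{5}$$

*Proof of (E1).* Let $\Phi(k_1,\dots,k_\nu)=0$ with positive integers $k_j$, and put $k_0=1$. For $\lambda>0$, choose

$$h_0=\frac{e^{\lambda z}-1}{z},\qquad h_j=\sum_{l=0}^{k_j-1}e^{l\lambda z}\quad(j\ge1).$$

Then $F_j=e^{k_j\lambda z}$, $h_0(0)=\lambda$, and $h_j(0)=k_j$ for $j\geq1$. Take $\sigma_j=e^{-2k_j\lambda}$ and $\tau_j=1/(\sigma_jF_j)$. All functions in (4) are bounded by $e^{-\lambda}$ on $\mathbb D$.

Since $\sigma_j^2F_j(a)^{1600}=e^{k_j\lambda}$, each $q$ in (5) is nonnegative at its point $z_0$ when $\lambda$ is large. The constant $\omega=\sqrt{q(z_0)}$ and the entire function $\tilde\omega=(q-q(z_0))/(z-z_0)$ then make the corresponding polynomial vanish identically. Letting $\lambda\to\infty$ proves (E1).

*Proof of (E2).* Suppose that real holomorphic functions make all the polynomials at most $1/2$ in modulus on $\mathbb E$. Each $\omega(z_0)$ is real, so $q(z_0)\ge-1/2$ for every pair in (5). Put $\lambda=h_0(0)$, $t_j=h_j(0)$ for $j\ge1$, $t=(t_1,\dots,t_\nu)$ and $S=1+t_1+\dots+t_\nu$. Then

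$$\sigma_j(a)^2F_j(a)^{1600}>1,\quad t_j\ge\tfrac12,\quad|\Phi(t)|\le\tfrac12,\quad\lambda\ge10^5HdS^d. \tag{6}$$

By (4), neither $\sigma_j$ nor $F_j$ vanishes on $\mathbb E$. Let $g_j=\log F_j$ with $g_j(0)=0$. This function is real, and $g_j'(0)=\lambda t_j$, where we set $t_0=1$. We claim that

$$|g_j(z)-\lambda t_jz|\le320\,\lambda t_j|z|^2\qquad\text{for }|z|\le\tfrac14. \tag{7}$$

To see this, let $\psi$ be the real holomorphic function with $\operatorname{Re}\psi=-\log|\sigma_j|$, and put $R=\psi(0)$. By (4), both $\psi$ and $\psi-g_j$ have positive real part, and both equal $R$ at $0$. Lemma 1 bounds the $k$th Taylor coefficient of their difference $g_j$ by $2^{k+2}R$. Summing over $k\ge2$ gives

$$|g_j(z)-\lambda t_jz|\le32R|z|^2\qquad\text{for }|z|\le\tfrac14. \tag{8}$$

Lemma 1 also gives $\psi(a)\ge R-8Ra\ge R/2$. By the first inequality in (6), $1600\,g_j(a)>2\psi(a)\ge R$. Evaluating (8) at $a$ yields

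$$\lambda t_j\ge\frac{R}{1600a}-32Ra=\frac R{10}.$$

Substituting this into (8) proves (7).

On the circle $|z|=7/\lambda$, inequality (7) and $\lambda\ge10^5$ give

$$|g_0(z)-\lambda z|\le15680/\lambda<7-2\pi\le|\lambda z-2\pi\mathrm i|.$$

By Rouché's theorem, $g_0(z_*)=2\pi\mathrm i$ for some $|z_*|<7/\lambda$. Hence $F_0(z_*)=1$. Since $F_j-1=(F_0-1)h_j$, we also have $F_j(z_*)=1$, so $g_j(z_*)=2\pi\mathrm ik_j$ for an integer $k_j$. Applying (7) to $g_j$ and $g_0$, we obtain

$$|k_j-t_j|=\frac{|g_j(z_*)-t_jg_0(z_*)|}{2\pi}\le\frac{5000\,t_j}{\lambda}\le\frac1{20HdS^{d-1}}.$$

In particular, $1\le k_j\le S$. On $[0,S]^\nu$, the moduli of the partial derivatives of $\Phi$ sum to at most $HdS^{d-1}$. Therefore $|\Phi(k)|\le|\Phi(t)|+1/20<1$. Since $\Phi(k)$ is an integer, it is zero. ∎

We now reduce the degree in the unknowns to two. Let $D$ bound the degrees in Lemma 3. Let $Z(f)$ list the monomials $f^\alpha$ with $|\alpha|\le D$ by increasing degree, starting with $f^0=1$. Then

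$$p_i(z,f)=c_i(z)^\top Z(f)$$

for polynomial vectors $c_i$. For each $\alpha\ne0$, fix a factorization $f^\alpha=f_{j(\alpha)}f^{\alpha^-}$ and define the matrix $L(f)$ by

$$(L(f)\eta)_\alpha=f_{j(\alpha)}\eta_{\alpha^-}-\eta_\alpha. \tag{9}$$

This is the matrix constructed in [21, Thm. 4], with the constant monomial included. It is affine in $f$, and its triangular structure shows that $L(f)\eta=0$ if and only if $\eta=\eta_0Z(f)$. A small residual, however, does not imply a small error.

**Example 1.** For the monomials $(1,f_1,f_1f_2)$ we have

$$L(f)=\begin{bmatrix}f_1&-1&0\\0&f_2&-1\end{bmatrix}.$$

With $f=(\gamma,1/\gamma)$ and $\eta=(1,0,0)^\top$, the residual is $(\gamma,0)^\top$. The last entry of $\eta$ differs from $f_1f_2$ by one, however small $\gamma$ is. □

Lemma 3 provides no bound on $f$. We therefore apply $L(f)$ to a magnified copy of $Z(f)$, and let further constraints force the magnification to be large enough.

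**Theorem 2.** Let $H_1\ge1$ be an integer with $\|c_i(z)\|_1\le H_1$ on $\mathbb D$ for all $i$. In the unknowns $f$, a scalar $\varepsilon$, and vectors $\eta,\xi$ indexed like $Z$, the entries of

$$L(f)\eta,\qquad\xi-\varepsilon\eta,\qquad\xi_0-1,\qquad\varepsilon\xi,\qquad c_i(z)^\top\xi \tag{10}$$

encode $\Phi$ with tolerance $\gamma_0=1/(4H_1(D+4))$. □

*Proof.* For (E1), take $f$ from Lemma 3, $\xi=Z(f)$ and $\eta=Z(f)/\varepsilon$, where $\varepsilon>0$ is a sufficiently small constant.

For (E2), fix $z\in\mathbb E$ and suppose that all entries of (10) are bounded by $\gamma_0$. By Lemma 3, it suffices to show $|p_i(z,f)|\le1/2$. Put

$$R=\max\{1,\|f\|_\infty\},\qquad\kappa=\varepsilon\eta_0,\qquad t=|\varepsilon|R^D.$$

From (10), $|\kappa-1|\le2\gamma_0\le1/2$ and $|\varepsilon|\le\gamma_0/(1-\gamma_0)\le1$. Induction on $|\alpha|$ in (9) gives $|\eta_\alpha-\eta_0f^\alpha|\le\gamma_0|\alpha|R^{|\alpha|}$. Consequently,

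$$|\xi_\alpha-\kappa f^\alpha|\le\gamma_0(1+Dt)\quad\text{for all }\alpha. \tag{11}$$

Choose $\alpha$ with $|f^\alpha|=R^D$, taking $\alpha=0$ if $R=1$. Multiplying (11) by $|\varepsilon|$ and using $|\varepsilon\xi_\alpha|\le\gamma_0$ yields

$$(1-2\gamma_0)\,t\le2\gamma_0+\gamma_0Dt.$$

Since $\gamma_0(D+4)\le1$, it follows that $t\le1$. Now (11) gives

$$|\kappa|\,|p_i(z,f)|\le|c_i^\top\xi|+H_1\gamma_0(1+D)\le H_1\gamma_0(D+2)\le\tfrac14.$$

As $|\kappa|\ge1/2$, the claim follows. ∎

It remains to express these quadratic constraints through one matrix, which will become the controller. We use the rank-one lifting familiar from quadratic optimization [28]. Collect the unknowns in

$$v=(v_0,\dots,v_N)^\top=(1,f,\varepsilon,\eta,\xi)^\top.$$

Write the entries of (10) as $v^\top G_l(z)v$ for $l=N+1,\dots,M$, with symmetric polynomial matrices $G_l$. For $1\le l\le N$, put $G_l=E_{0l}-E_{l0}$, where the $E_{ij}$ are the matrix units. Both $N$ and $M$ depend only on $\nu$ and $d$.

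For a matrix $X=(X_{ij})_{i,j=0}^N$, define

$$\begin{aligned}
\ell_0(X)&=1-X_{00},\qquad \ell_l(X)=\operatorname{tr}(XG_l)\quad(1\le l\le M),\\
\Delta_{ij}(X)&=X_{00}(X_{ij}+X_{ji})-X_{i0}X_{0j}-X_{0i}X_{j0}\quad(1\le i,j\le N).
\end{aligned}$$

The dependence of $\ell_l$ on $z$ is suppressed. Every $\Delta_{ij}$ vanishes on matrices of rank at most one. Let $H_2\ge1$ be an integer bounding, on $\mathbb D$, the sum of the moduli of the entries of each $G_l$, and set

$$\beta=\gamma_0/(10H_2).$$

Suitable $H_1$ and $H_2$ are computed by summing moduli of coefficients.

**Lemma 4.** (i) If $\Phi$ is solvable, then for every $\gamma>0$ there is a real polynomial vector $v(z)$ with $v_0=1$ and $|\ell_l(vv^\top)|\le\gamma$ on $\mathbb D$ for all $l$.

(ii) If a real holomorphic $X$ satisfies $|\ell_l(X)|\le\beta$ and $|\Delta_{ij}(X)|\le2\beta$ on $\mathbb E$ for all $l,i,j$, then $\Phi$ is solvable. □

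*Proof.* (i) We have $\ell_l(vv^\top)=0$ for $l\le N$ and $\ell_l(vv^\top)=v^\top G_lv$ for $l>N$. Apply Theorem 2 and truncate the Taylor series of $v$, which converges uniformly on $\mathbb D$.

(ii) Let $Y=(X+X^\top)/2$. Since $|Y_{00}|\ge1/2$, the functions $v_i=Y_{0i}/Y_{00}$ are real and holomorphic on $\mathbb E$, and $v_0=1$. For $1\le i,j\le N$ we have $\ell_i(X)=X_{i0}-X_{0i}$, and direct expansion gives

$$Y_{00}Y_{ij}-Y_{0i}Y_{0j}=\tfrac12\Delta_{ij}(X)-\tfrac14\ell_i(X)\ell_j(X).$$

The right side has modulus at most $2\beta$, so $|Y_{ij}/Y_{00}-v_iv_j|\le8\beta$. This difference is zero when $i=0$ or $j=0$. For $l>N$, symmetry of $G_l$ gives $\ell_l(X)=\operatorname{tr}(YG_l)$. Hence

$$|v^\top G_lv|\le2\beta+8\beta H_2\le\gamma_0,$$

and Theorem 2 applies. ∎

## IV. Undecidability of robust stabilization

### A. Main result

We now make the quantities in Lemma 4 appear as coefficients of a closed-loop determinant. For parameters $\theta=(\theta_0,\dots,\theta_M)$, let $G(\theta)=\sum_{l=1}^M\theta_lG_l$ and

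$$W(\theta,X)=(I+XG(\theta))(I+\theta_0E_{00})-\theta_0XE_{00}. \tag{12}$$

**Lemma 5.** (i) In the polynomial $\det W(\theta,X)$, the coefficient of $\theta_l$ is $\ell_l(X)$. For $1\le i,j\le N$, the coefficient of $\theta_i\theta_j$ is $\Delta_{ij}(X)$ if $i\ne j$, and $\Delta_{ii}(X)/2$ if $i=j$.

(ii) If $v_0=1$, then

$$\det W(\theta,vv^\top)=1+(1+\theta_0)\sum_{l=1}^M\theta_l\,\ell_l(vv^\top).\qquad\square$$

*Proof.* (i) If only $\theta_0$ is nonzero, the determinant is $1+\theta_0(1-X_{00})$. If $\theta_0=0$, it is

$$\det(I+XG)=1+\operatorname{tr}(XG)+\tfrac12\big[(\operatorname{tr}XG)^2-\operatorname{tr}(XGXG)\big]+\cdots,$$

where the omitted terms have degree at least three in $\theta$. This gives the linear coefficients. For $1\le i,j\le N$,

$$\operatorname{tr}(XG_iXG_j)=X_{i0}X_{j0}+X_{0i}X_{0j}-X_{00}(X_{ij}+X_{ji}).$$

Subtracting this from $(X_{i0}-X_{0i})(X_{j0}-X_{0j})$ gives $\Delta_{ij}(X)$, as required.

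(ii) Put $P=I+\theta_0E_{00}$, so that $W=P+vv^\top(GP-\theta_0E_{00})$. For $\theta_0\ne-1$, the matrix determinant lemma gives

$$\det W=(1+\theta_0)\Big(1+v^\top Gv-\frac{\theta_0}{1+\theta_0}\Big)=1+(1+\theta_0)\,v^\top Gv.$$

The case $\theta_0=-1$ follows by continuity. ∎

**Theorem 3.** There are integers $n,m$ with the following property, in both discrete and continuous time. From $\Phi$ one can compute

$$A_0,A_1\in\mathbb Q^{n\times n},\qquad B\in\mathbb Q^{n\times m},\qquad C\in\mathbb Q^{m\times n},$$

with $A_0$ stable, such that:

(a) if $\Phi$ is solvable, then for every $r>0$ some controller stabilizes (1) at all complex $\delta$ with $|\delta|\le r$;

(b) if $\Phi$ is not solvable, then no controller stabilizes (1) at all $\delta\in[-1,1]$.

In particular, no algorithm distinguishes $r_{\mathbb C}=r_{\mathbb R}=\infty$ from $r_{\mathbb C}\le r_{\mathbb R}\le1$. □

*Proof.* We first construct the plant. Put

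$$m=N+1,\qquad b=(m+1)^M+1,\qquad\Lambda=10^{bm}/\beta,$$

and substitute

$$\theta_l=\Lambda\,\delta^{(m+1)^l},\qquad0\le l\le M, \tag{13}$$

in (12). Each entry of $W$ has degree at most one in each $\theta_l$, so $\det W$ has degree at most $m$ in each $\theta_l$. By uniqueness of expansions in base $m+1$, the substitution sends distinct monomials of $\det W$ to distinct powers of $\delta$.

After the substitution,

$$W=I-\sum_{j=1}^b\delta^j\big(U_j+XV_j(z)\big),$$

where the $U_j$ are rational matrices and the $V_j$ are polynomial matrices with rational coefficients. Form the block companion matrix

$$T(z,X)=\begin{bmatrix}U_1+XV_1&\cdots&U_{b-1}+XV_{b-1}&U_b+XV_b\\ I&&&0\\&\ddots&&\vdots\\&&I&0\end{bmatrix}.$$

It has size $bm$ and satisfies

$$\det(I-\delta T(z,X))=\det W. \tag{14}$$

Moreover, $T=\Gamma_{11}+\Gamma_{12}X\Gamma_{21}$, where $\Gamma_{11}=T(z,0)$, $\Gamma_{12}=[\,I\ 0\ \cdots\ 0\,]^\top$ and $\Gamma_{21}=[\,V_1\ \cdots\ V_b\,]$.

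Consider the system

$$\begin{bmatrix}e\\y\end{bmatrix}=\begin{bmatrix}\varphi^2\Gamma_{11}&\varphi\Gamma_{12}\\ \varphi\Gamma_{21}&0\end{bmatrix}\begin{bmatrix}w\\u\end{bmatrix}. \tag{15}$$

Its transfer matrix is polynomial in $z$ and vanishes at $s=\infty$. By Section II, it has a rational realization

$$x^+=A_0x+B_1w+Bu,\qquad e=C_1x,\qquad y=Cx,$$

with $A_0$ stable and with an order $n$ that depends only on $\nu$ and $d$. Set $A_1=B_1C_1$.

The transfer matrix from $u$ to $y$ in (15) is zero, so

$$\det(sI-\mathcal A_0)=\det(sI-A_0)\det(sI-A_K).$$

Thus a controller stabilizes (1) at $0$ exactly when $A_K$ is stable. Its transfer matrix $K(z)$ is then real and holomorphic in a neighborhood of $\mathbb D$, and

$$\mathcal T_K(z)=\varphi(z)^2\,T(z,K(z)). \tag{16}$$

*Proof of (a).* Take $v$ from Lemma 4(i), and choose a stable realization of $K=vv^\top$. By (13), (14) and Lemma 5(ii), all nonconstant coefficients of $\det(I-\delta T(z,K(z)))$, as a polynomial in $\delta$, tend to zero uniformly on $\mathbb D$ as $\gamma\to0$. These are the non-leading coefficients of the characteristic polynomial of $T$, whose degree $bm$ is fixed. Hence $\rho(T(z,K(z)))\to0$ uniformly on $\mathbb D$.

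For small $\gamma$ we therefore have $\rho(T)<1/(4r)$ on $\mathbb D$. Since $|\varphi|^2\le4$ there, (16) shows that (2) holds for all complex $|\delta|\le r$.

*Proof of (b).* Suppose that a controller stabilizes (1) at all $\delta\in[-1,1]$. By (2), (16) and Lemma 2(ii), $\rho(T(z,K(z)))\le9$ on $\mathbb E$. There, the coefficient of $\delta^j$ in (14) has modulus at most

$$\binom{bm}{j}9^j\le10^{bm}.$$

Under (13), the coefficient of a nonconstant monomial of $\det W(\theta,K(z))$ becomes one of these coefficients, after multiplication by a positive power of $\Lambda\geq1$. Its modulus is thus at most $10^{bm}/\Lambda=\beta$.

By Lemma 5(i), $|\ell_l(K)|\le\beta$ and $|\Delta_{ij}(K)|\le2\beta$ on $\mathbb E$. Lemma 4(ii) now shows that $\Phi$ is solvable. The last assertion follows from Theorem 1. ∎

### B. Consequences for controller synthesis

For a given controller, the stability interval in $\delta$ is found from an eigenvalue problem [29]. The obstruction in Theorem 3 therefore lies entirely in the search for the controller.

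**Corollary 1.** Fix $\mathbb F\in\{\mathbb R,\mathbb C\}$, and consider rational plants (1) of the size in Theorem 3 with $A_0$ stable.

(i) Stabilizability by one controller at all $\delta\in\mathbb F$ with $|\delta|\le1$ is undecidable, and is equivalent to the halting problem.

(ii) No computable function of the plant bounds the order needed for such a controller when one exists.

(iii) For no constant $c>0$ does an algorithm compute $1/r_{\mathbb F}$ with error at most $c$.

(iv) No algorithm generates, for every plant, a sequence of rational lower bounds converging to $1/r_{\mathbb F}$. □

*Proof.* For each fixed controller order, existence is a first-order statement over the reals and is decidable [16]. Searching through all orders shows that the stabilizable plants form a recursively enumerable set. Theorems 1 and 3 give (i). A computable order bound would make this search finite, which proves (ii).

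Multiplying $A_1$ by an integer larger than $2c$ turns the two cases of Theorem 3 into $1/r_{\mathbb F}=0$ and $1/r_{\mathbb F}>2c$. This proves (iii).

For the plants of Theorem 3, a sequence as in (iv) would contain a positive term exactly when $\Phi$ is unsolvable. Running it alongside a search for a zero of $\Phi$ would decide the halting problem. ∎

By (iv), no effective hierarchy of convex relaxations converges to the optimal value of μ-synthesis for all plants.

**Remark 1.** The objective of $D$–$K$ iteration is also uncomputable. This objective is $\inf_{K,\mathcal D}\|\mathcal D\mathcal T_K\mathcal D^{-1}\|_\infty$, where $\mathcal D$ is a real rational matrix that is stable and has a stable inverse. For a repeated scalar block it equals (3), by the following standard argument.

It is at least (3), since a norm bounds the spectral radius. Conversely, let $Y=\mathcal T_K/\gamma$ satisfy $\rho(Y)<1$ on $|z|=1$. Cauchy's formula for $Y^k$ and compactness give $\|Y^k\|_\infty<1$ for some $k$. Take a spectral factorization [3]

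$$\mathcal D^*\mathcal D=P:=\sum_{j=0}^{k-1}(Y^j)^*Y^j\succeq I$$

on the circle. Then $Y^*PY=P-I+(Y^k)^*Y^k\prec P$, so $\|\mathcal D\mathcal T_K\mathcal D^{-1}\|_\infty<\gamma$. □

## V. Extension to decentralized control

We now remove the uncertainty and constrain the information available to the controller instead. Consider the discrete-time plant

$$x^+=Ax+B_1w+B_2u,\quad e=C_1x+D_{11}w+D_{12}u,\quad y=C_2x+D_{21}w. \tag{17}$$

A *decentralized* controller consists of scalar LTI controllers $u_i=K_iy_i$ of arbitrary finite orders. Let $J_2$ and $J_\infty$ be the infima of the $\mathcal H_2$ and $\mathcal H_\infty$ norms from $w$ to $e$ over all stabilizing decentralized controllers.

The difficulty of such problems has been recognized since Witsenhausen's counterexample [30]. They are convex under quadratic invariance [31]. Versions with finitely many signal values are NP-hard [32] or undecidable [33], but those results do not apply to LTI controllers for linear plants.

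**Theorem 4.** From $\Phi$ one can compute a rational plant (17) of fixed dimensions, with $A$ stable, such that $J_2=J_\infty=0$ if $\Phi$ is solvable and $J_2,J_\infty\ge1$ otherwise. Consequently, neither cost can be computed to within any fixed error. □

*Proof.* Write $\ell_l(X)=a_l+\sum_{i,j}a_{lij}(z)X_{ij}$, so that $\sum_{i,j}|a_{lij}(z)|\le H_2$ on $\mathbb D$. Here $0\le i,j\le N$ and $0\le l\le M$. Put $\Lambda'=2(1+H_2)/\beta$.

The disturbances are $w_0,\dots,w_N$ and $\bar w$. There are five groups of scalar control channels, with measurements

$$y^{(1)}_j=w_j,\quad y^{(2)}_i=z\sum_ju^{(1)}_j,\quad y^{(3)}_{ij}=w_j+\bar w,\quad y^{(4)}_i=\bar w,\quad y^{(5)}_{lj}=w_j.$$

The performance outputs are

$$\begin{aligned}
e_i&=\Lambda'\Big(u^{(2)}_i-z\sum_ju^{(3)}_{ij}+u^{(4)}_i\Big),\\
\bar e_l&=\Lambda'\Big(a_l\bar w+\sum_{i,j}a_{lij}u^{(3)}_{ij}+\sum_ju^{(5)}_{lj}\Big).
\end{aligned}$$

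This system is polynomial in $z$ and has no feedthrough from $u$ to $y$. It therefore has a stable rational realization (17) of fixed dimensions.

The only path from a control to a measurement leads from group 1 to group 2, so there is no feedback cycle. The closed-loop characteristic polynomial is thus the product of those of the plant and the scalar controllers. The loop is stable exactly when all these controllers are stable. After division by $\Lambda'$, the closed-loop entries are

$$\begin{aligned}
w_j\to e_i&:\ \ z\big(K^{(2)}_iK^{(1)}_j-K^{(3)}_{ij}\big),&\qquad
\bar w\to e_i&:\ \ K^{(4)}_i-z\sum_jK^{(3)}_{ij},\\
w_j\to\bar e_l&:\ \ K^{(5)}_{lj}+\sum_ia_{lij}K^{(3)}_{ij},&
\bar w\to\bar e_l&:\ \ \ell_l(K^{(3)}).
\end{aligned}$$

If $\Phi$ is solvable, take $v$ from Lemma 4(i) and set $K^{(1)}=K^{(2)}=v$ and $K^{(3)}=vv^\top$. Choose the polynomials $K^{(4)}$ and $K^{(5)}$ to cancel the entries in which they appear. Only the entries $\Lambda'\ell_l(vv^\top)$ remain, and they can be made uniformly small. Hence $J_2=J_\infty=0$.

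Conversely, suppose that a stabilizing decentralized controller makes either norm at most one. Then each scalar closed-loop entry has $\mathcal H_2$ norm at most one, and removing a factor $z$ does not change that norm. By Cauchy–Schwarz, a function of $\mathcal H_2$ norm at most one has modulus at most $(1-|z|^2)^{-1/2}\le2$ on $\mathbb E$. With $X_{ij}=K^{(2)}_iK^{(1)}_j$, it follows that

$$|X_{ij}-K^{(3)}_{ij}|\le2/\Lambda',\qquad|\ell_l(K^{(3)})|\le2/\Lambda'\qquad\text{on }\mathbb E.$$

Thus $|\ell_l(X)|\le2(1+H_2)/\Lambda'=\beta$. Since $X$ has rank at most one, all $\Delta_{ij}(X)$ vanish. Lemma 4(ii) shows that $\Phi$ is solvable. The last assertion follows from Theorem 1 after rescaling the performance outputs. ∎

## VI. Discussion and conclusions

A descriptor embedding that tolerates errors reduces Hilbert's tenth problem to two synthesis problems for linear plants. As a result, μ-synthesis is undecidable for a single real or complex parameter, and its optimal value cannot be approximated. The optimal decentralized $\mathcal H_2$ and $\mathcal H_\infty$ costs cannot be approximated either. Searching through controllers of increasing order does approach these optimal values, but no algorithm can tell in general when the search has come close.

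The dimensions in our theorems are fixed but very large, and the results concern LTI controllers only. The matrix $A_1$ has large rank, so the uncertain parameter is repeated. The plants in Theorem 4 are singular, having neither a separate control penalty nor independent sensor noise. It would be of interest to find the smallest rank of $A_1$ for which robust stabilization is undecidable, and to determine whether μ-synthesis with only non-repeated blocks is decidable.

## Appendix

### Proof of Lemma 2

(i) Let $T$ have size $p$, and let $c$ be the maximum of $\rho(T)$ on the unit circle. The holomorphic function $\operatorname{tr}T(z)^k$ is bounded by $pc^k$ on the circle, and hence on $\mathbb D$. The claim follows from $\rho(T)=\limsup_k|\operatorname{tr}T^k|^{1/k}$.

(ii) By hypothesis, for $z\in\mathbb D$ the spectrum of $\varphi(z)^2T(z)$ lies in

$$\Omega=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big).$$

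Since $\Omega$ is open, the same holds in a neighborhood of $\mathbb D$. Let $\chi(\lambda)=1/(1+\sqrt{1-\lambda^2})$, with the principal square root. The map $\lambda\mapsto\zeta=\lambda\chi(\lambda)$ sends $\Omega$ conformally onto the open unit disc, with inverse $\lambda=2\zeta/(1+\zeta^2)$.

By the holomorphic functional calculus,

$$Y(z)=(1-z)^2\,T(z)\,\chi\big(\varphi(z)^2T(z)\big)$$

is holomorphic in a neighborhood of $\mathbb D$. For $z\ne0$, its eigenvalues are $\lambda\chi(\lambda)/z^2$, where $\lambda$ runs through the eigenvalues of $\varphi(z)^2T(z)$. Thus $\rho(Y)<1$ on the unit circle and, by (i), on $\mathbb D$.

It follows that $|\lambda\chi(\lambda)|\le|z|^2$, so $|\lambda|\le2|z|^2/(1-|z|^4)$ for $0<|z|<1$. For $0<|z|<1/2$, this gives

$$\rho(T(z))\le\frac{2}{|1-z|^2\,(1-|z|^4)}\le\frac{128}{15}<9.$$

The bound at $z=0$ follows by continuity. ∎
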